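\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ut}{\underline\theta}
\newcommand{\bt}{\bar\theta}
\newcommand{\e}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A threshold for acceleration in the non-local bistable\\ cane toads equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cane toads equation with unbounded motility and a strong Allee effect acting through the total density. Bouin and Henderson conjectured that its fronts accelerate. We show that the answer changes when the Allee threshold $\alpha$ crosses $1/4$. For every $\alpha\in(1/4,1/2)$ the conjecture is false: if the minimal motility is large, or equivalently if mutations are weak, the front spreads linearly for all time. For $\alpha$ in an interval $(\alpha_0,1/4)$, a sufficiently motile initial population spreads like $t^{3/2}$. We find the exact constant and prove convergence of the rescaled profile to the bistable wave. For every $\alpha<1/4$ we obtain the same law up to times of the order of the square of the initial motility.
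\end{abstract}
\noindent{\bf Key-Words:} Structured populations, Allee effect, front acceleration, evolution of dispersal\\
\noindent{\bf AMS Class. No:} 35Q92, 35K57, 35C07, 35B40

\section{Introduction}

\subsection{The biological model}

Cane toads at the edge of their Australian range disperse faster than those in older populations, and their invasion has sped up over the decades \cite{Phillips}. The model of \cite{BCMV} accounts for this by letting the spatial diffusivity $\theta$ be a heritable trait subject to mutations. We consider the version in which sparse populations decline:
\begin{equation}\label{eq:main}
\begin{cases}
n_t=\theta n_{xx}+n_{\theta\theta}+n\,g(\rho), & t>0,\ x\in\R,\ \theta>\ut,\\
\rho(t,x)=\int_{\ut}^\infty n(t,x,\theta)\,d\theta,\\
n_\theta(t,x,\ut)=0,\qquad n(0,\cdot)=n_0 .
\end{cases}
\end{equation}
Here $\ut>0$, $g(\rho)=(\rho-\alpha)(1-\rho)$, and $\alpha\in(0,1/2)$ is the Allee threshold.

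\subsection{Motivation}

For the monostable rate $1-\rho$, propagation is linear when the traits are bounded \cite{BC,Turanova}. With unbounded traits, spreading of order $t^{3/2}$ was predicted in \cite{BCM} and established in various forms in \cite{BMR,BHR}. The constant for the non-local equation was identified, in a weak sense, in \cite{CHMT}. All these results rest on the growth of small populations.

Bouin and Henderson \cite{BH} proved that the order $t^{3/2}$ survives under a \emph{local} bistable reaction, for which a comparison principle holds. They then proposed \eqref{eq:main} and conjectured, with numerical support, that the level sets of $\rho$ move super-linearly. To our knowledge, the only rigorous information on spreading in \eqref{eq:main} is their upper bound $O(t^{3/2})$.

Work in theoretical biology suggests that an Allee effect can reverse selection on dispersal \cite{Korolev,SK}. In particular, Korolev \cite{Korolev} computed the growth rate of a rare mutant in a bistable wave and found that slower mutants are favoured when $\alpha>1/4$. From this linear computation and from simulations he predicted deceleration above $1/4$ and acceleration below. The value $1/4$, and formula \eqref{eq:F} below, are due to him. We prove that this transition takes place in the nonlinear equation \eqref{eq:main}.

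\subsection{Main results}

We start from a saturated half-line with traits near some $\theta_0\ge\ut$:
\begin{equation}\label{eq:data}
0\le n_0\le1,\qquad \int n_0\,d\theta=\1_{\{x\le0\}},\qquad n_0=0\ \text{ if }\ |\theta-\theta_0|>\lambda\theta_0 .
\end{equation}
The indicator of $\R^-\times[\theta_0,\theta_0+1]$ is an example. Let $E_h(t)=\{x:\rho(t,x)=h\}$. The equation $u_t=u_{xx}+ug(u)$ has the travelling wave $\Phi(x-c_*t)$, where
\[
\Phi(y)=\big(1+e^{y/\sqrt2}\big)^{-1},\qquad c_*=(1-2\alpha)/\sqrt2 .
\]
Our first result disproves the conjecture.

\begin{thm}\label{thm:linear}
Let $\alpha\in(1/4,1/2)$ and $\varepsilon>0$. There are $\lambda_0,\theta_*>0$ such that, if $\theta_0=\ut\ge\theta_*$ and $\lambda\le\lambda_0$, then for every $h\in(0,1)$ and all large $t$,
\[
\emptyset\ne E_h(t)\subset\big[(c_*-\varepsilon)\sqrt{\ut}\,t,\ (c_*+\varepsilon)\sqrt{\ut}\,t\big].
\]
\end{thm}

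To describe the other regime, define the \emph{fitness}
\begin{equation}\label{eq:F}
F(s)=\frac{(z-\alpha)_+^2}{4z}-\frac{c_*^2}{4s},\qquad\text{where }\ s=\frac{2(1-z)^2}{z},\quad z\in(0,1).
\end{equation}
For $\alpha<1/4$, define $a>0$ by
\begin{equation}\label{eq:a}
a^2=\sup\left\{\frac{4\int_0^1F(\gamma(r)/r)\,dr}{\int_0^1\dot\gamma(r)^2\,dr}\ :\ \gamma\in H^1(0,1),\ \gamma(0)=0,\ \gamma>0\text{ on }(0,1]\right\}.
\end{equation}

\begin{thm}\label{thm:accel}
There is $\alpha_0<1/4$ with the following property. For $\alpha\in(\alpha_0,1/4)$ there are $\lambda_0,\theta_*>0$ such that, for any $\ut>0$, $\theta_0\ge\max(\ut,\theta_*)$ and $\lambda\le\lambda_0$, there is a function $X$ with
\[
\lim_{t\to\infty}\frac{X(t)}{t^{3/2}}=\frac23c_*\sqrt a,\qquad
\lim_{t\to\infty}\ \sup_{y\in\R}\big|\rho(t,X(t)+y\sqrt{at})-\Phi(y)\big|=0 .
\]
\end{thm}

\begin{thm}\label{thm:all}
Let $\alpha\in(0,1/4)$. There are $\e_0>0$ and a convex increasing function $\vartheta$, with $\vartheta(0)=1$ and $\dot\vartheta(\infty)=a$, such that the following holds. For each $\varepsilon>0$ there are $\lambda_0,\theta_*,t_*>0$ such that, if $\theta_0\ge\max(\ut,\theta_*)$ and $\lambda\le\lambda_0$, then some function $X$ satisfies
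\[
\sup_y\Big|\rho\big(t,X(t)+y\sqrt{\bt(t)}\big)-\Phi(y)\Big|+\Big|\frac{\dot X(t)}{\sqrt{\bt(t)}}-c_*\Big|\le\varepsilon,
\qquad \bt(t)=\theta_0\vartheta(t/\theta_0),
\]
for $t_*\le t\le\e_0^2\theta_0^2$.
\end{thm}

Thus the $t^{3/2}$ law holds for $\theta_0\ll t\le\e_0^2\theta_0^2$ in the whole range $\alpha<1/4$.

\subsection{Strategy of the proof: controlling the front and its wake}

In place of a comparison principle we use a continuation argument. We assume that, up to time $T$, the density is close to a wave and relaxes to $1$ behind it at a definite rate. Then $n$ solves a linear equation with a known potential, and this localizes the traits. It remains to improve both assumptions.

At the front, a Price-type identity \cite{Price} shows that a single trait dominates at most times. Large deviations then determine that trait through a variational problem. This is the Hamilton--Jacobi approach to adaptive dynamics \cite{DJMP}, in a probabilistic form close to \cite{CH}. Dispersal in a bounded habitat was treated by that approach, using principal bundles, in \cite{LLP}. The concave theory of \cite{MR} does not apply directly, because $F$ is not concave. In the spirit of \cite{GM}, we show that optimal lineages stay in a region of concavity.

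Far behind the front, mutations spread the traits until the ratio of the diffusivities present is unbounded. There we combine a frequency-by-frequency energy estimate with an entropy argument.

\subsection{Comments}

Rescaling $\theta$ by $\ut$ turns \eqref{eq:main} into the same equation on $\theta>1$ with mutation rate $\ut^{-2}$. So Theorem \ref{thm:linear} concerns a small but fixed mutation rate. It does not cover small $\ut$, and we do not treat $\alpha=1/4$. The number $\alpha_0$ is not explicit. We expect that one can take $\alpha_0=0$, but we do not prove it. The restriction enters only in Lemma \ref{lem:low}, which concerns the far wake.

\subsection*{Outline of the article}
Section \ref{sec:proof} derives the theorems from four propositions. Section \ref{sec:lineages} solves the variational problem, and Section \ref{sec:LD} connects it with \eqref{eq:main}. Section \ref{sec:loc} localizes the traits. Sections \ref{sec:wake} and \ref{sec:front} treat the wake and the front.

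\section{The two spreading regimes -- proof of the theorems}\label{sec:proof}

Write $V=g(\rho)\le1/4$ and $P=\int\theta n\,d\theta$. When $\alpha>1/4$ we always take $\theta_0=\ut$.

\subsection*{Preliminary facts}
The Neumann semigroup of $\theta\partial_x^2+\partial_\theta^2$ is $S(\sigma)f(x,\theta)=\E f(\xi_\sigma,\Theta_\sigma)$. Here $\Theta$ is a reflected Brownian motion with generator $\partial_\theta^2$. Given $\Theta$, the increment $\xi_\sigma-x$ has the Gaussian density $p_A$ of variance $2A$, where $A=\int_0^\sigma\Theta$. The kernel is symmetric in the two traits.

Put $w^2=\sigma(\theta+\sqrt\sigma)$. By scaling and the small ball estimate, each positive or negative moment of $A/w^2$ is bounded uniformly. We have $p_A(z)\le C(\int_0^{\sigma/2}\Theta)^{-1/2}$ and $p_A(z)\le CA|z|^{-3}$. With the Markov property, these bound the kernel by $C\sigma^{-1/2}w^{-1}(1+|z|/w)^{-3}$. Hence
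\begin{equation}\label{eq:smooth}
|S(\sigma)f|\le C\sigma^{-1/2}\sup_x\int|f|\,d\theta .
\end{equation}
The bound $n\le e^{t/4}S(t)n_0$ gives
\begin{equation}\label{eq:gauss}
n\le2\exp\Big(\frac t4-\frac{(|\theta-\theta_0|-\lambda\theta_0)_+^2}{4t}\Big),
\end{equation}
and the usual fixed point argument gives a unique global solution in this class.

Let $U$ solve $U_t=U_{xx}+Ug(U)$ with $U(0)=\1_{\{x\le0\}}$. By \cite{FM}, $U$ converges uniformly to a translate of the wave, and
\[
\Phi(x-c_*t+C)-Ce^{-ct}\le U\le\Phi(x-c_*t-C)+Ce^{-ct},
\]
with constants locally uniform in $\alpha$. Also, solutions starting uniformly close to a wave approach the family of its translates at a uniform exponential rate \cite{FM,Sattinger}. So an ancient solution that always stays close to this family is a wave.

Let $\theta_0\to\infty$ and $\lambda\to0$. On a bounded time interval, \eqref{eq:gauss} makes the traits outside $\theta_0(1+o(1))$ negligible. For the others, $\int\sup_\theta|\E p_A-p_{\theta_0\sigma}|\,dz\to0$. Duhamel's formula and Gronwall's lemma give
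\begin{equation}\label{eq:layer}
\rho(t,x\sqrt{\theta_0})\to U(t,x),\qquad \theta_0^{-1}P(t,x\sqrt{\theta_0})\to U(t,x),
\end{equation}
uniformly for $x\in\R$ and bounded $t$.

\subsection*{Controlled solutions}
The first proposition provides the expected trait at the front. The number $s^*\in(1,9/2)$ is the maximum point of $F$; see Lemma \ref{lem:F}.

\begin{prop}\label{prop:ref}
Let $\alpha<1/4$. There is a convex increasing function $\vartheta$ with $\vartheta(0)=1$, $\dot\vartheta(\infty)=a\le(1-4\alpha)/2$ and $\vartheta(t)\ge at/s^*$. For each $t>0$ there is a concave path $\gamma_t$ on $[0,t]$ such that $\vartheta\le\gamma_t\le s^*\vartheta$ and
\begin{gather*}
-\ddot\gamma_t=2F'(\gamma_t/\vartheta)/\vartheta,\qquad\gamma_t(0)=1,\quad\gamma_t(t)=\vartheta(t),\quad\dot\gamma_t(t)=0,\\
\int_0^t\big(F(\gamma_t/\vartheta)-\dot\gamma_t^2/4\big)\,dr=0 .
\end{gather*}
\end{prop}

For $\alpha>1/4$ set $\vartheta\equiv1$ and $a=0$. In both cases let $\bt(t)=\theta_0\vartheta(t/\theta_0)$. Given a position $X(t)$, define the moving coordinate and the \emph{age}
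\[
y=\frac{x-X(t)}{\sqrt{\bt(t)}},\qquad\tau=\min\{t,-4y/c_*\},\qquad\tau_+=\max(\tau,1).
\]
Fix a nonzero $\zeta\ge0$ in $C_c^\infty(-1,1)$. For $t\ge t_*$ we determine $X$ by $\int(\rho-\Phi(y))\zeta(y)\,dy=0$. On $[0,t_*]$ we extend it with slope $c_*\sqrt{\theta_0}$. While $\rho$ is near $\Phi(y)$, the implicit function theorem applies and
\begin{equation}\label{eq:Xdot}
\frac{\dot X}{\sqrt{\bt}}\int\rho\zeta'\,dy=\int\Big(\frac P{\bt}\zeta''+\rho V\zeta-\frac{\bt'}{2\bt}\rho\,(y\zeta)'\Big)dy .
\end{equation}
Choose $\tau_1\ge1/\alpha$ so that $1-\Phi(y)$ and $1-U$ are at most $1/(8\tau)$ where $\tau\ge\tau_1$. (For $U$, the age is computed with $\bt=1$ and $X=c_*t+O(1)$.) A solution is \emph{controlled up to $T$} if
\begin{align}
&|\rho-\Phi(y)|\le\eta,\quad|\dot X/\sqrt{\bt}-c_*|\le\eta&&\text{for }t_*\le t\le T,\tag{H1}\\
&|\rho-1|\le1/(2\tau)&&\text{for }t\le T,\ \tau\ge\tau_1.\tag{H2}
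\end{align}

We use two more parameters, $\delta$ and $\tau_0$. Each of
\[
\delta,\qquad1/\tau_0,\qquad\eta,\qquad1/t_*,\qquad\text{and finally }\ 1/\theta_0\text{ and }\lambda
\]
is taken small depending on $\alpha$ and on those before it. A constant is called \emph{uniform} if it is independent of these parameters, of $\ut$ and of $T$, and is locally uniform in $\alpha\in(0,1/2)$, including near $1/4$.

A controlled solution has $\rho\le2$, and so $n\le C$ by \eqref{eq:smooth}. Also $|V|\le1/(2\tau)$ where $\tau\ge\tau_1$, and $V\le-\alpha/2$ where $y\ge C$. Since $t\bt'/\bt\le9/2$,
\begin{equation}\label{eq:age}
\tau_t\ge1,\qquad\tau_t\le5\ \text{ where }\tau\ge0,\qquad\bt\tau_x^2\le16/c_*^2,\qquad\tau_{xx}\le0 .
\end{equation}
Let $m(t,x)=\bt(t')$, where $t'\in[0,t]$ is the time at which $X(t')$ is closest to $x$. This is the trait deposited at $x$ by the front, and $|\partial_x(m^{3/2})|\le Ca$. Put
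\[
d=(|\theta-m|-\delta m)_+,\qquad q=1000 .
\]

\begin{prop}\label{prop:loc}
A controlled solution satisfies, with a uniform constant $B$,
\begin{equation}\label{eq:env}
n\le B\,\tau_+^{-1/2}\big(1+d/\sqrt{\tau_+}\big)^{-q}.
\end{equation}
Moreover $\rho\le C/y$ for $y\ge1$.
\end{prop}

\begin{prop}\label{prop:wake}
There is a uniform $\e_0>0$ such that a controlled solution satisfies $|\rho-1|\le1/(4\tau)$ wherever $\tau\ge\tau_0$ and $a\min(1,\sqrt t/\theta_0)\le\e_0$.
\end{prop}

\begin{prop}\label{prop:front}
Fix $\alpha,\delta,\tau_0,\eta,t_*$. Let $n_j$ be controlled up to $T_j\to\infty$, with $\bt_j(T_j)\to\infty$ and $\lambda_j\theta_{0,j}/\bt_j(T_j)\to0$. Then, at time $T_j$, both quantities in {\rm(H1)} tend to $0$, uniformly in $x$.
\end{prop}

\begin{proof}[{\bf Proof of Theorems \ref{thm:linear}--\ref{thm:all}}]
Let $T_*=\infty$ if $a\le\e_0$, and $T_*=\e_0^2\theta_0^2$ otherwise. As $\e_0$ is uniform and $a\le(1-4\alpha)_+/2$, there is $\alpha_0<1/4$ such that $T_*=\infty$ for $\alpha>\alpha_0$. We claim that the solution is controlled up to $T_*$ when $1/\theta_0$ and $\lambda$ are small.

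Otherwise there is a sequence with $\theta_{0,j}\to\infty$, $\lambda_j\to0$ and maximal control times $T_j<T_*$. By \eqref{eq:layer}, \eqref{eq:Xdot} and the convergence of $U$, we have $T_j\to\infty$. At time $T_j$, (H1) holds with $\eta/2$ for large $j$, by Proposition \ref{prop:front}. Also (H2) holds with $1/(4\tau)$: use Proposition \ref{prop:wake} if $\tau\ge\tau_0$, and (H1) with $\eta\le1/(8\tau_0)$ otherwise. By continuity the control extends beyond $T_j$, a contradiction.

Taking $\eta\le\varepsilon/2$ gives Theorem \ref{thm:all}. When $T_*=\infty$, (H2) and $\rho\le C/y$ show that, for large $t$, the set $E_h(t)$ is nonempty and within $C_h\sqrt{\bt}$ of $X(t)$. This gives Theorem \ref{thm:linear}. For Theorem \ref{thm:accel}, apply Proposition \ref{prop:front} to one fixed solution and any $T_j\to\infty$. It gives the convergence of the profile and $\dot X\sim c_*\sqrt{at}$.
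\end{proof}

\section{The fitness and the optimal lineages}\label{sec:lineages}

\begin{lem}\label{lem:F}
{\rm(i)} $F(s)$ is the top of the spectrum of $s\partial_y^2+g(\Phi)-c_*^2/(4s)$ on $L^2(\R)$. There is $\phi_s>0$ with $|\phi_s'|+|\phi_s''|\le C\phi_s$, locally uniformly in $s>0$, and
\[
s\phi_s''+c_*\phi_s'+g(\Phi)\phi_s\le F(s)\phi_s .
\]
{\rm(ii)} $F(1)=0$ and $F'(1)=\kappa:=(1-2\alpha)(1-4\alpha)/12$. If $\alpha>1/4$, then $F<0$ on $(1,\infty)$.

\noindent{\rm(iii)} If $\alpha<1/4$, then $F$ has a positive maximum at some $s^*\in(1,9/2)$. It is increasing and concave on $(0,s^*]$, and $\max(F,0)$ is nonincreasing beyond $s^*$. Let $A=-s^2F''$, $f=sF'$ and $b_0=c_*^2/2$. On $[1,s^*]$,
\begin{equation}\label{eq:Fbounds}
A\ge\frac{b_0}{3s},\qquad-sA'\le\frac{11b_0}{9s},\qquad-sf'\text{ is positive and decreasing.}
\end{equation}
\end{lem}

\begin{proof}[{\bf Proof}]
Parts (i) and (ii) are the computation of \cite{Korolev}. Let $k=z/(1-z)$, so that $sk(k+1)=2$. Let $b=(k+1)(z-\alpha)_+/2$ and $\psi=\Phi^{k-b}(1-\Phi)^b$. From $\sqrt2\Phi'=-\Phi(1-\Phi)$ we get
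\[
s\psi''+g(\Phi)\psi=\Big(\frac{(z-\alpha)_+^2}{4z}-(\alpha-z)_+(1-\Phi)\Big)\psi .
\]
If $z>\alpha$, then $\psi$ is the ground state. Otherwise it is a positive super-solution, and the essential spectrum of $s\partial_y^2+g(\Phi)$ reaches $0$. Taking $\phi_s=e^{-c_*y/2s}\psi$ proves (i). For $z\ge\alpha$,
\begin{gather*}
F=(1-2z)(z-2\alpha)\Big[\frac{1-\alpha/z}{8(1-z)}+\frac{1-2\alpha}{16(1-z)^2}\Big],\qquad
F'=\frac{(1-2\alpha)^2}{8s^2}-\frac{z^2-\alpha^2}{8(1-z^2)},\\
F''=-\frac{b_0}{s^3}(1-\varrho),\qquad\varrho=\frac{1-\alpha^2}{b_0}\Big(\frac s{s+8}\Big)^{3/2}.
\end{gather*}
This gives (ii), since $s=1$ corresponds to $z=1/2$.

Let $\alpha<1/4$. Then $F>0$ exactly for $z\in(2\alpha,1/2)$. The bracket increases with $z$, so a critical point in this interval has $z>\alpha+1/4$, and hence $s<9/2$. At such a point, $F'=0$ gives
\[
\varrho=\frac{1-\alpha^2}{(1+z)^2(1-\alpha^2/z^2)}\le\frac{16z^2}{(1+z)^2(8z-1)}<\frac23 .
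\]
The last step holds because $8z^3-9z^2+6z-1$ is increasing and is positive at $1/4$. So the critical point is unique, and $\varrho<2/3$ on $(0,s^*]$. Now $A=b_0(1-\varrho)/s$ and $-sA'=b_0(1-\varrho+s\varrho')/s$, with $0<s\varrho'\le4\varrho/3$ for $s\ge1$. This gives the first two bounds. Finally, $-sf'=A-f$ is positive at $s^*$, and $s(A-f)'=sA'+A-f<0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:ref}}]
Extend $F$ from a neighbourhood of $[1,s^*]$ to a smooth concave function on $\R$ that is affine near $\pm\infty$. We use this extension throughout the proof. For a continuous $I\ge1/2$, the problem
\[
-\ddot\gamma=2F'(\gamma/I)/I,\qquad\gamma(0)=1,\quad\dot\gamma(t)=0
\]
has a unique solution, the maximizer of $\int_0^t(F(\gamma/I)-\dot\gamma^2/4)$. By the maximum principle, replacing $I$ by $\tilde I$ changes $\gamma(t)$ by at most $Ct\int_0^t|I-\tilde I|$. Picard iteration gives a global solution of $\vartheta(t)=\max(\gamma_t(t),1/2)$, where $\gamma_t$ is the solution for $I=\vartheta$.

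Let $v(t,\theta)$ be the final velocity of the solution of the same equation with $\gamma(0)=1$ and $\gamma(t)=\theta$. Concavity gives $v_\theta>0$. Put $s=\theta/\vartheta(t)$ and $D=\partial_t+v\partial_\theta$, so that $Dv=-2f(s)/\theta$. Define
\[
R=\theta v_\theta,\qquad Q=\theta R,\qquad L=-v_t/R=(v+2f/R)/\theta,\qquad\bar L=\dot\vartheta/\vartheta .
\]
From $v(t,\vartheta(t))=0$ we get $L=\bar L$ at $s=1$, that is, $\dot\vartheta=2\kappa/R(t,\vartheta)>0$. In particular the cut-off at $1/2$ is never active, and $\vartheta$ is smooth for $t>0$. With $K=-2sf'/Q$, differentiation gives
\begin{align*}
\theta D(R-v)&=-R(R-v)+2A+2f,&\theta DR&=R(v-R)+2A,\\
\theta DQ_\theta&=(2v-3R)Q_\theta+2R(2R-v)+2sA',&DL&=-L^2+K(\bar L-L).
\end{align*}
Let $R_0^2=5b_0/8$. We claim that, on $\{1\le s\le s^*\}$,
\begin{equation}\label{eq:inv}
R>v,\qquad R>R_0,\qquad Q_\theta>0,\qquad L_\theta>0 .
\end{equation}
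This holds for small $t$, as $v=(\theta-1)/t+O(t)$ in $C^2_\theta$. While it holds, $Ds=s(v/\theta-\bar L)$ is negative at $s=1$. It is positive at $s=s^*$, where $v/\theta=L$. So backward characteristics stay in the region. Consider a first time of failure, at which the non-strict inequalities hold.
\begin{itemize}
\item If $R=v$, then $D(R-v)>0$.
\item We have $v\ge R_0\log s$ and $s(1-\log s)\le1$. So if $R=R_0$, then $\theta DR\ge(2b_0/3-R_0^2)/s>0$.
\item Since $Q$ is nondecreasing, $v\le R(s-1)$. Thus $2R-v\ge R\max(3-s,1)\ge2R/s$. So if $Q_\theta=0$, then $\theta DQ_\theta\ge(4R_0^2-22b_0/9)/s>0$.
\item By \eqref{eq:Fbounds}, $K_\theta\le0$. As $L\ge\bar L$, we get $DL_\theta\ge-(v_\theta+2L+K)L_\theta$, so $L_\theta$ stays positive.
\end{itemize}
No failure is possible, which proves \eqref{eq:inv}. Hence $\vartheta\le\gamma_t\le s^*\vartheta$, and $\gamma_t$ is concave. The maximal action has $t$-derivative $F(1)=0$, so it vanishes.

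Next, $\frac d{dt}v(t,s\vartheta(t))=R(\bar L-L)\le0$ for $s\in[1,s^*]$. So $R(t,\vartheta(t))$ is nonincreasing, and $\dot\vartheta$ increases to a limit $a\le2\kappa/R_0\le(1-4\alpha)/2$. Letting $t\to\infty$ in $s^*\vartheta(r)\ge\gamma_t(r)\ge r\vartheta(t)/t$ gives $\vartheta(r)\ge ar/s^*$. We check that this limit agrees with \eqref{eq:a} after the next lemma, whose proof does not use \eqref{eq:a}.
\end{proof}

We need this construction to be stable. Let $J(t)=J_0\vartheta(t/J_0)$ if $J_0>0$, and $J(t)=at$ if $J_0=0$. The rescaled paths, still called $\gamma_t$, are uniformly Lipschitz. So they exist and have the same properties when $J_0=0$.

A \emph{resident} is a measurable family, indexed by time, of probability laws for a trait $I$. We write $\M$ for the average. A \emph{path} is an $H^1$ function bounded below by a given constant in $[0,J_0]$. For $0<\beta\le\alpha/4$ and $C_1=32/c_*^2$, put
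\[
F^+(s)=\max\{F(s),\,C_1\beta^2s-\beta\},\qquad
\cA_{t_1,t}(\gamma)=\int_{t_1}^t\big(\M F(\gamma/I)-\dot\gamma^2/4\big)\,dr .
\]
Define $\cA^+$ likewise with $F^+$. The second entry in $F^+$ will account for lineages that leave the front.

\begin{lem}\label{lem:rigid}
Let $\alpha<1/4$. There are $\beta,c_1>0$, depending only on $\alpha$, with the following property. Suppose that $J/\omega\le I\le\omega J$, with $1\le\omega\le1+c_1$. Let $\gamma$ maximize $\cA^+_{0,t}$ among paths starting at $J_0$. Then $\cA^+_{0,t}(\gamma)=\cA_{0,t}(\gamma)$, $J/2\le\gamma\le5J$, and
\[
J(t)/\omega'\le\gamma(t)\le\omega'J(t),\qquad\omega'=1+(1-c_1)(\omega-1).
\]
If $\omega=1$, the maximum is $0$.
\end{lem}

\begin{proof}[{\bf Proof}]
Take $\beta$ small, and then $\e_1$ small. On $\mathcal I=[1-\e_1,s^*+\e_1]$ we then have $F^+=F$, $F''<0$ and $f'<0$. Moreover, for $s_0\in\mathcal I$ and $s\ge s_0$,
\[
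F^+(s)\le F(s_0)+F'(s_0)_+(s-s_0)+C\beta(s-s_0)^2 .
\]
Put $G(\gamma,I)=2f(\gamma/I)/\gamma$. Suppose that $\bar\gamma/I\in\mathcal I$, $\bar\gamma\ge J_0$, $\dot{\bar\gamma}(t)=0$ and $-\ddot{\bar\gamma}\ge G(\bar\gamma,I)_+$. With $h=(\gamma-\bar\gamma)_+$, integration by parts gives
\[
0\le\cA^+(\gamma)-\cA^+(\gamma-h)\le\int_0^t\big(C\beta h^2/J^2-\dot h^2/4\big)\,dr .
\]
Since $J\ge ar/s^*$, Hardy's inequality forces $h=0$ when $\beta$ is small. (It also gives coercivity, so maximizers exist.) As $f$ decreases,
\begin{equation}\label{eq:G}
G(\omega\gamma_t,I)_+\le\omega^{-1}G(\gamma_t,J),\qquad G(\gamma_t/\omega,I)\ge\omega G(\gamma_t,J).
\end{equation}
In particular $\gamma\le\omega\gamma_t$.

For a lower bound we use chords. Let $\ell\le s^*I$ be affine on an interval, with $\gamma\ge\ell$ at both ends. Then $\gamma\ge\ell$ throughout. Indeed, $F^+$ is nondecreasing on $[0,s^*]$, so otherwise $\max(\gamma,\ell)$ would do strictly better. The chord of $J$ over $[0,r]$ lies between $J$ and $\gamma_r\le s^*J$.

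Suppose that $\omega=1$, and let $r$ be the last time at which $\gamma\ge J$. On $[0,r]$ we have $J\le\gamma\le s^*J$. By concavity, the action there is at most that of $\gamma_r$, which is $0$. The action on $(r,t]$ is negative unless $r=t$. Since $\gamma_t$ has action $0$, the maximum is $0$ and $\gamma(t)=J(t)$.

Normalize $J(t)=1$. Then $(J_0,t)$ ranges over a compact set, and maximizers are bounded in $H^1$. As $\omega\to1$ they converge, along subsequences, to maximizers for $\omega=1$. So $\gamma(t)\ge1-\e_1/2$ if $c_1$ is small. Taking for $\ell$ the chord of $J$ multiplied by $1-\e_1/2$, we find that $\gamma/I\in\mathcal I$ throughout.

Finally, fix a smooth bump $b$ with $b(t)=1$ and $\dot b(t)=0$, supported where $t-r\le r_1$. If $r_1$ is small, then $G(\gamma_t,J)\ge c$ on its support. By \eqref{eq:G}, for a small fixed $\e$ the function $\omega\gamma_t-\e(\omega-1)b$ is an admissible $\bar\gamma$. Likewise $\gamma_t/\omega+\e(\omega-1)b$ is a sub-solution. It lies below $\gamma$ by the same argument and concavity on $\mathcal I$. Evaluating at $t$ finishes the proof.
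\end{proof}

With $J_0=0$ and $\omega=1$, the lemma gives $\max\int_0^1(F(\gamma/ar)-\dot\gamma^2/4)=0$. Replacing $\gamma$ by $a\gamma$ yields \eqref{eq:a}.

\section{Large deviations along the front}\label{sec:LD}

Call a time interval in $[\max(t_*,1/\e),T]$ \emph{$\e$-good with trait $I$} if $I\in[\bt/2,2\bt]$ is a constant and (H1) holds there with $(\bt,\eta)$ replaced by $(I,\e)$.

\begin{lem}\label{lem:super}
Given $\beta,S,\eta'>0$, there are $\e,K>0$ with the following property. For each $s\in[0,S]$, on any $\e$-good interval of a controlled solution, there is $\Psi$ with $K^{-1}\le\Psi/(1+e^{\beta\tau})\le K$ and
\[
(\partial_t-\theta\partial_x^2-V)\Psi\ge-(F^+(s)+\eta')\Psi\qquad\text{whenever }|\theta/I-s|\le\e .
\]
\end{lem}

\begin{proof}[{\bf Proof}]
By \eqref{eq:age} and the bounds on $V$, the function $\psi_0=1+e^{\beta\tau}$ satisfies the inequality where $|\tau|\ge L$, for some large $L$. Elsewhere its error is bounded. The function $\phi=\phi_s((x-X)/\sqrt I)$ satisfies it everywhere, with margin $\eta'\phi/2$. For $s\le c_*^2/8$ we use $e^{-2y/c_*}$ in place of $\phi_s(y)$. So $\phi+\e'\psi_0$ satisfies the inequality if $\e'$ is small. Take $\Psi=\min(\phi+\e'\psi_0,K\psi_0)$, with $K$ so large that the first entry is the smaller one on $|\tau|\le L$.
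\end{proof}

Consider solutions $n_j$ controlled up to $T_j$, with $N_j:=\bt_j(T_j)\to\infty$ and $\lambda_j\theta_{0,j}+t_{*,j}=o(N_j)$. We call $t/N_j$ and $\theta/N_j$ the \emph{macroscopic} variables. Along a subsequence, the time interval tends to some $[0,t_\infty]$ and $\bt_j$ tends to a function $J$. For $\alpha<1/4$ this is one of the functions above. For $\alpha>1/4$ we have $J\equiv1$. In that case $T_j/N_j$ may diverge, and we then shift time so that the limit interval is $(-\infty,t_\infty]$. Paths are required to stay above $\lim\ut_j/N_j$.

The sequence is \emph{monomorphic} if there are functions $I_j$ with the following property. For all $\e,\ell>0$, the interval $[t,t+\ell]$ is $\e$-good with trait $I_j(t)$, and $|I_j/I_j(t)-1|\le\e$ on it, except for a set of $t$ of measure $o(N_j)$ in each bounded macroscopic interval. Along a subsequence, $I_j/N_j$ generates a Young measure, which we take as the resident.

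For $J(t)>0$, let $\cS(t)$ be the set of traits \emph{present at the front}. Precisely, $\theta\in\cS(t)$ if, along a subsequence, there are $(t_j,\theta_j)/N_j\to(t,\theta)$ with
\[
\int_{|y|\le1}\int_{|\theta'-\theta_j|\le1}n_j(t_j,x,\theta')\,d\theta'\,dy\ge N_j^{-2}.
\]

\begin{lem}\label{lem:LD}
Consider a monomorphic sequence and macroscopic times $t_1\le t$.

\noindent{\rm(i)} If $(t_j,\theta_j)/N_j\to(t,\theta)$ and $\tau(t_j,x_j)$ is bounded above, then
\[
\limsup N_j^{-1}\log n_j(t_j,x_j,\theta_j)\le\max\{\cA^+_{t_1,t}(\gamma):\gamma(t)=\theta\}.
\]
If $t_1$ is the initial time, the paths are also required to start at $J(t_1)$.

\noindent{\rm(ii)} If $J(t_1)>0$, $\gamma>0$ and $\gamma(t_1)\in\cS(t_1)$, then $\cA_{t_1,t}(\gamma)\le0$.
\end{lem}

\begin{proof}[{\bf Proof}]
Condition on the trait path $\gamma$ in the Feynman--Kac formula. Then $n$ is an average of solutions of
\begin{equation}\label{eq:cond}
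u_t=\gamma(t)u_{xx}+Vu .
\end{equation}
By Schilder's theorem and the contraction principle \cite{DZ}, the macroscopic trait path obeys a large deviation principle in the uniform topology, with speed $N_j$ and rate $\int\dot\gamma^2/4$.

(i) Since $n\le C$ and $V\le1/4$, we may neglect paths far from a large sublevel set of the rate. That set is compact. So it suffices to bound $u$ when $\gamma$ lies in a thin tube around one of its elements. On a short initial macroscopic interval we use only $V\le1/4$. Afterwards $\gamma/I_j$ is bounded by some $S$.

Cut time into blocks of length $\ell$, placed so that all but $o(N_j)$ are good. On a good block with $\gamma/I_j$ near $s$, Lemma \ref{lem:super} shows that $\sup_xu/(1+e^{\beta\tau})$ grows by a factor of at most $K^2e^{(F^+(s)+\eta')\ell}$. On any block it grows by at most $e^{C\ell}$, by \eqref{eq:age}. Multiply these factors and let $j\to\infty$. Then let $\ell\to\infty$, and let $\e$, $\eta'$, the tube width and the initial interval shrink.

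(ii) Let $\Gamma$ be the minimum of the fundamental solution of \eqref{eq:cond} across a block, in the variable $y$, between points of $[-1,1]$. For the exact wave and constant $s$, we have $\ell^{-1}\log\Gamma\ge F(s)-\eta'$ for large $\ell$, locally uniformly in $s>0$. This holds because the Dirichlet principal eigenvalues on large intervals tend to $F(s)$, by Lemma \ref{lem:F}(i). By continuity in the coefficients, the bound holds with $2\eta'$ on $\e$-good blocks, once $\e$ and the tube width are small. On any block $\Gamma\ge e^{-C\ell}$. Hence the final mass in $|y|\le1$ is at least $\exp(N_j\cA_{t_1,t}(\gamma)-o(N_j))$. But $\rho\le2$.
\end{proof}

\section{Localization of the traits: proof of Proposition \ref{prop:loc}}\label{sec:loc}

We begin near the front.

\begin{lem}\label{lem:tail}
A controlled solution satisfies $n\le(\theta+\bt)^{-2q}$ wherever $\tau\le\tau_0$ and $|\theta/\bt-1|\ge\delta/2$.
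\end{lem}

\begin{proof}[{\bf Proof for $\alpha<1/4$}]
Otherwise the bound fails at times $T_j$ along a sequence with $\eta_j\to0$, $\lambda_j\to0$ and $t_{*,j}/\theta_{0,j}\to0$. By \eqref{eq:gauss}, $T_j\ge t_{*,j}$ and the offending traits are $O(N_j)$. The sequence is monomorphic with $I_j=\bt_j$. Lemma \ref{lem:LD}(i) gives a path from $J(0)$ with $\cA^+\ge0$ that does not end at $J(t_\infty)$. This contradicts Lemma \ref{lem:rigid} with $\omega=1$.
\end{proof}

\begin{proof}[{\bf Proof for $\alpha>1/4$}]
Let $s\ge1+\delta/2$ and $t_1=\max(t_*,s)$. We construct $\Psi\ge c$, with $\Psi\le C$ on $\{\tau\le\tau_0\}$, such that
\begin{equation}\label{eq:strict}
(\partial_t-\theta\partial_x^2-V)\Psi\ge\frac\e s\Psi\qquad\text{for }t\ge t_1,\ |\theta/\ut-s|\le\e s .
\end{equation}
The constants $c,C$ and $\e\le\delta/8$ will not depend on $s$ or $\ut$. For $s$ in a bounded range this is Lemma \ref{lem:super}, with $\beta$ so small that $F^+<0$ on that range.

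For large $s$, fix a smooth nondecreasing $h\ge1/2$, constant near $-\infty$, with $h(z)=(1+z)^{3/4}$ for $z\ge-1/2$. Let $Z(\tau)=\tau$ for $\tau\ge L$, with $Z''=-s^{-1/4}\1_{\{|\tau|\le L\}}$. Set
\[
\Psi=H(Z(\tau)),\qquad H(Z)=h\Big(\frac Z{K\sqrt s}\Big)\big(1+e^{\e'Z/s}\big),\qquad\e'=\frac1{20C_1}.
\]
We take $K$ large, then $L\ge50K^2$ large, then $s$ large. The coefficient $\varkappa=\theta\tau_x^2$ lies in $[s,C_1s]$, except where $\tau=t\ge s$, and there it is $0$. The kink of $\tau$ has the favourable sign.
\begin{itemize}
\item For $\tau\le-L$, diffusion contributes at most $C/K^2$ to the rate, while $V\le-\alpha/2$.
\item For $|\tau|\le L$, the term $-\varkappa Z''H'/H\ge cs^{1/4}$ dominates the others.
\item For $\tau\ge L$, put $Y=\tau+K\sqrt s$. Then
\[
\frac{H'-\varkappa H''}H\ge\frac{27}{40Y}+\frac{3\varkappa}{16Y^2}+\frac{\e'}{3s}.
\]
The first term exceeds $1/(2\tau)$ if $\tau\ge3K\sqrt s$, and the second does so otherwise.
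\end{itemize}
This proves \eqref{eq:strict}.

For $t\le t_1$, \eqref{eq:gauss} gives $n\le e^{-s\ut}$ in the strip $|\theta-s\ut|\le\e s\ut$. For later times, compare $n$ in this strip with $C\Psi\cosh(p(\theta-s\ut))/\cosh(p\e s\ut)$, where $p^2=\e/s$. We obtain $n(t,x,s\ut)\le C\exp(-c\ut\sqrt s)$ on $\{\tau\le\tau_0\}$, which suffices.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:loc}}]
First, for $\tau\ge1$, we have with a uniform constant
\begin{equation}\label{eq:sup}
n\le C\tau^{-1/2}+C\theta/(\bt\tau).
\end{equation}
To see this, use the Feynman--Kac formula over a time $\tau/10$, stopped when $|\xi-x|=c\tau\sqrt{\bt}$. Until then the age exceeds $\tau/4$, so the exponential weight is bounded. Unstopped paths contribute $C\tau^{-1/2}$, by \eqref{eq:smooth}. By Doob's inequality the others have probability at most $C(\theta+\sqrt\tau)/(\bt\tau)$.

Where $\tau\le\tau_0$ we have $|m-\bt|\le C\tau_0$. There \eqref{eq:env} follows from $n\le C$, \eqref{eq:sup} and Lemma \ref{lem:tail}. In $\{\tau>\tau_0\}$ we use barriers, with a large uniform constant $K$.

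Let $\alpha>1/4$, so that $d=(\theta-(1+\delta)\ut)_+$. Put
\[
\tilde\tau=\tau+K\theta/\ut,\qquad\bar n=B\tau\tilde\tau^{q-3/2}d^{-2q}.
\]
Where $d>K\sqrt{\tilde\tau}$, \eqref{eq:age} gives $\bar n_t\ge\bar n/\tau$ and $\theta\bar n_{xx}+\bar n_{\theta\theta}\le C\bar n/(K\tau)$. So $\bar n$ is a super-solution there. Note that $\tilde\tau\le C(\tau+d)$. Thus $d\le K\sqrt{\tilde\tau}$ implies $d\le C\sqrt\tau$, and then $n\le C\tau^{-1/2}$ by \eqref{eq:sup}. With Lemma \ref{lem:tail}, this gives $n\le\bar n$ on the parabolic boundary, hence inside. Using $\tilde\tau\le C(\tau+d)$ again yields \eqref{eq:env}.

Let $\alpha<1/4$. By \eqref{eq:gauss} there is $S=S(\alpha)$ such that $n\le e^{-\theta}$ for $\theta\ge S\bt$. We take $\tau_0\ge S^2+KS$. Fix a point $(t^\circ,x^\circ,\theta^\circ)$ with $\tau>\tau_0$, where $m$ and $d$ take the values $m^\circ$ and $d^\circ>0$. Put
\[
\psi=\frac{d^\circ}2-\frac2{d^\circ}\Big[(\theta-\theta^\circ)^2+\frac{(x-x^\circ)^2}{\e^2(m^\circ+d^\circ)}\Big].
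\]
Since $m^{3/2}$ is Lipschitz, a small uniform $\e$ ensures that $d\ge d^\circ/4$ on $\{\psi>0,\tau\ge\tau_0\}$. On this set $\theta\psi_x^2+\psi_\theta^2\le C$ and $|\theta\psi_{xx}+\psi_{\theta\theta}|\le C/\psi$. So $\bar n=B\tau^{q-1/2}\psi^{-2q}$ is a super-solution on
\[
\{\tau>\tau_0,\ \psi>K\sqrt\tau,\ \theta<S\bt\},
\]
and $\bar n_\theta\le0$ at $\theta=\ut$. On the three boundary pieces $n\le\bar n$, by Lemma \ref{lem:tail}, \eqref{eq:sup} and the choice of $S$ respectively. If the chosen point lies in the domain, comparison gives \eqref{eq:env}. If not, the last two bounds give it directly.

Finally, write Duhamel's formula with killing rate $\alpha/2$. The source $(V+\alpha/2)n$ is at most $n\1_{\{y\le C\}}$. By \eqref{eq:env}, $P\le C\bt(1+|y|)^{1/2}$. Using $p_A(z)\le CA|z|^{-3}$ and the monotonicity of $X$ and $\bt$, we get, for large $y$,
\[
\rho\le C\int_{y'\le C}(1+|y'|)^{1/2}|y-y'|^{-3}\,dy'\le C/y .\qedhere
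\]
\end{proof}

\section{Relaxation in the wake: proof of Proposition \ref{prop:wake}}\label{sec:wake}

All constants in this section are uniform. We write $\jb x=(1+x^2)^{1/2}$, and $N$ denotes a large exponent. Fix a point $(t_\circ,x_\circ)$ with age $\tau_\circ\ge1$, and put
\[
\hat m=m(t_\circ,x_\circ)+\sqrt{\tau_\circ},\qquad\mu=\sqrt{\tau_\circ}/\hat m\le\min(1,\sqrt{t_\circ}/\theta_0).
\]
Take this point as origin. Measure $t$, $x$, $\theta$ in units of $\tau_\circ$, $\sqrt{\hat m\tau_\circ}$, $\hat m$, and multiply $n$ by $\hat m$. With $r=\rho-1$ and $\tau'=(1-\alpha)\tau_\circ$, the equation becomes
\[
n_t=\theta n_{xx}+\mu^2n_{\theta\theta}+Vn\quad(\theta>\theta_b:=\ut/\hat m),\qquad V=-\tau'r-\tau_\circ r^2 .
\]
For $-1/10\le t\le0$, the age is within $C\tau_\circ^{3/4}|x|$ of $[\tau_\circ/2,\tau_\circ]$, by \eqref{eq:age}. Also
\begin{equation}\label{eq:m}
|m/\hat m-(1-\mu)|\le C(a\mu|x|)^{2/3}.
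\end{equation}
So (H2) and \eqref{eq:env} give, with $D=c\tau_\circ^{1/4}$,
\begin{gather}
|V|+\tau_\circ|r|\le C\jb x^4,\qquad|V|\le C\ \text{ for }|x|\le2D,\label{eq:V}\\
\int\theta^jn\,d\theta\le C\jb x^j\ \ (j\le50),\qquad\int_{\theta\le1/4}n\,d\theta\le C\mu^{q-1}\jb x^N,\qquad n\le C\jb x^2/\mu .\label{eq:mom}
\end{gather}
Let $\Delta_k$, for dyadic $k$, be the Littlewood--Paley projections in $x$. Let $\Delta_{\le k}$ be the low-frequency projections.

\begin{lem}\label{lem:high}
If $\tau_\circ$ and $k$ are large, then $\tau_\circ|\Delta_kr(0,0)|\le Ck^{-1/12}$.
\end{lem}

\begin{lem}\label{lem:low}
Along any sequence with $\tau_\circ\to\infty$, $\delta\to0$ and $a\mu\to0$, we have $\tau_\circ\Delta_{\le k}r(0,0)\to0$ for each fixed $k$.
\end{lem}

The two lemmas give $\tau_\circ r(0,0)\to0$ along any such sequence, with $\alpha$ in a compact subset of $(0,1/2)$. This proves Proposition \ref{prop:wake}. Both rely on a gradient bound.

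\begin{lem}\label{lem:grad}
For $-1/20\le t\le0$ we have $|n_x|\le\sqrt n\,G_1+G_2$, where
\[
\|G_1\|_{L^2_\theta}\le C\jb x^N,\qquad\|G_2\|_{L^1_\theta}\le C\tau_\circ^{-6}\jb x^N .
\]
In particular $\int|n_x|\,d\theta\le C\jb x^N$.
\end{lem}

\begin{proof}[{\bf Proof}]
We have $\partial_xS(\sigma)f=\E[Hf]$ with $H=(\xi_\sigma-x)/(2A)$. Below, $n$ inside an expectation is evaluated at $(t-\sigma,\xi_\sigma,\Theta_\sigma)$. By symmetry of the kernel, for $p\in\{0,2\}$,
\[
\int\E\big[|H|^p\jb{\xi_\sigma}^8n\big]d\theta\le C\iint\frac{\jb{x'}^8\,n(t-\sigma,x',\theta')}{w^{p+1}(1+|x-x'|/w)^{101}}\,dx'd\theta',
\]
where $w^2=\sigma(\theta'+\mu\sqrt\sigma)$. Split at $\theta'=1/4$ and use \eqref{eq:mom}. The right side is at most $C\jb x^N\sigma^{-3/2}$ if $p=2$, and $C\jb x^N|\log\sigma|$ if $p=0$.

Paths that stay in $|\xi|\le2D$ have Feynman--Kac weight bounded below. So $\E[n]\le Cn(t,x,\theta)+B_\sigma$, where $B_\sigma$ comes from the other paths. We claim that
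\[
\int B_\sigma\,d\theta\le C\tau_\circ^{-12}|\log\sigma|\jb x^N .
\]
For $|x|\ge D$ this follows from the case $p=0$, on increasing $N$. For $|x|\le D$, the reflection principle bounds the relevant kernel by $Cw^{100}\max(|x-x'|,D)^{-101}$, which gives $CD^{-50}$.

Now differentiate Duhamel's formula over a time $1/20$. Use $|\E[HVn]|\le\E[n]^{1/2}\E[H^2V^2n]^{1/2}$, and treat the initial term in the same way. Since $\sigma^{-3/4}|\log\sigma|$ is integrable, the lemma follows.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:high}}]
If $k\ge\tau_\circ^{9/8}$, Lemma \ref{lem:grad} gives $\tau_\circ|\Delta_kr|\le C\tau_\circ/k\le Ck^{-1/9}$. Assume from now on that $k\le\tau_\circ^{9/8}$.

\medskip\noindent\emph{Step 1: a local trait distribution.}
Let $\chi(x)$ be the probability density proportional to $\jb{\e kx}^{-N'}$. Here $N'\gg N$, and $\e$ is so small that $|\chi''|\le k^2\chi/100$. Put $\nu=\nu_0+\nu_1$, where $\nu_0=\int n\chi\,dx$ and $\nu_1$ solves the Neumann problem
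\[
\partial_t\nu_1-\mu^2\partial_\theta^2\nu_1=\int_{|x|>1}|V|n\chi\,dx,\qquad\nu_1(-1/20)=k^{-10}\1_{\{\theta\le\theta_b+1\}} .
\]
Then $\int(1+\theta^2)\nu_1\le Ck^{-10}$, $\int\nu\ge1/2$, and
\[
\nu_t=\mu^2\nu_{\theta\theta}+W\nu\qquad\text{with }\ W\ge-C-\theta k^2/100 .
\]
Write $\|f\|_\nu^2=\int|f|^2/\nu\,d\theta$. Let $\tilde\theta=\theta$ if $\mu\ge k^{-1/100}$, and $\tilde\theta=\max(\theta,1/4)$ otherwise. We claim that, for $t\ge-1/30$,
\begin{equation}\label{eq:poinc}
k^{6/5}\int\nu|h|^2\le C\int\nu\big(\mu^2|h_\theta|^2+k^2\tilde\theta|h|^2\big).
\end{equation}
This is trivial unless $\mu\ge k^{-1/100}$ and $\theta_b\le k^{-1/2}$. In that case, for $\theta\le3k^{-1/2}$, we have $|W|\le Ck^{3/2}$ and $ck^{-10}\le\nu\le Ck^{1/100}$. Apply the Feynman--Kac formula over a time $k^{-3/2}$, stopped at $\theta=3k^{-1/2}$. From $\theta\le2k^{-1/2}$, stopping has probability $O(e^{-c\sqrt k})$. So $\nu(t)$ is comparable there to the free heat evolution of $\nu(t-k^{-3/2})\1_{\{\theta\le3k^{-1/2}\}}$.

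The heat kernels from two points at distance at most $2k^{-4/5}$ are comparable outside a set of mass $O(\exp(-ck^{2/25}))$. Hence $\nu(t)$ is constant up to a bounded factor on $[\theta_b,\theta_b+2k^{-4/5}]$. The Poincar\'e inequality on this interval gives
\[
\int\nu|h|^2\le Ck^{-8/5}\int\nu|h_\theta|^2+Ck^{4/5}\int\theta\nu|h|^2,
\]
and \eqref{eq:poinc} follows.

\medskip\noindent\emph{Step 2: the equation at frequency $k$.}
The function $u=\Delta_kn$ solves
\begin{equation}\label{eq:u}
u_t=\tilde\theta u_{xx}+\mu^2u_{\theta\theta}-\tau'\nu\int u\,d\theta+\Delta_kE,
\end{equation}
where $E=V(n-\nu)-\tau_\circ r^2\nu+(\theta-\tilde\theta)n_{xx}$. We claim that
\begin{equation}\label{eq:E}
\|u(t,x)\|_\nu\le C\jb{kx}^{N'},\qquad\|\Delta_kE(t,x)\|_\nu\le Ck^{-8/9}\jb{kx}^{N'+8}.
\end{equation}
The first bound holds because the kernel of $\Delta_k$ is a Schwartz function, so that $|u|\le C\jb{kx}^{N'}\nu_0$. For the second, we omit the factor $\jb{kx}^{N'+8}$. The first term of $E$ contributes at most $C(e+\nu_1)$ pointwise, where $e=\int\chi|n-\nu_0|\,dx$. We have $e\le2\nu_0$ and $e\le Ck^{-1}\int\jb{kx}\chi|n_x|\,dx$. By Lemma \ref{lem:grad} and Cauchy--Schwarz,
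\[
e^2/\nu_0\le Ck^{-2}\int\jb{kx}^2\chi G_1^2\,dx+Ck^{-1}\int\jb{kx}\chi G_2\,dx .
\]
So $\|e+\nu_1\|_\nu\le C/k$. The second term of $E$ contributes $C/\tau_\circ$ in norm, by \eqref{eq:V}. The third is present only if $\mu<k^{-1/100}$. It then contributes $Ck^2\mu^{(q-1)/2}\le C/k$, by \eqref{eq:mom}. This proves \eqref{eq:E}.

\medskip\noindent\emph{Step 3: the linear estimate.}
The coefficients of \eqref{eq:u} do not depend on $x$. Replace $\partial_x^2$ by $-\xi^2$, with $\xi\in\mathbb C$ and $\operatorname{Re}\xi^2\ge k^2/20$. A solution $f=\nu h$ of the homogeneous equation satisfies
\[
\frac d{dt}\|f\|_\nu^2=-\int\nu\big((2\tilde\theta\operatorname{Re}\xi^2+W)|h|^2+2\mu^2|h_\theta|^2\big)-2\tau'\Big|\int f\Big|^2\le-ck^{6/5}\|f\|_\nu^2,
\]
by \eqref{eq:poinc}. The point of the weight $\nu$ is that the large non-local term has a sign.

The propagator is holomorphic in $\xi$, so Cauchy's estimates bound its $\xi$-derivatives on $k/3\le|\xi|\le3k$. Cut it off smoothly to this range. Its convolution kernel over a time $\sigma$ then has operator norm at most $C_jk\jb{kx}^{-j}e^{-ck^{6/5}\sigma}$ for every $j$, and each $x$-derivative costs a factor $k$. Duhamel's formula and \eqref{eq:E} give
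\[
\|u_{xx}(t,0)\|_\nu\le Ck^{2-6/5-8/9}=Ck^{-4/45}\qquad(t\ge-1/40).
\]
Integrate \eqref{eq:u} in $\theta$. At $x=0$ we find $|(\partial_t+\tau'\int\nu)\Delta_kr|\le Ck^{-4/45}$. Hence $\tau_\circ|\Delta_kr(0,0)|\le Ck^{-4/45}+Ce^{-c\tau_\circ}$, which proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:low}}]
We have $r_t+\tau'r=P_{xx}+O(\jb x^8/\tau_\circ)$ and $P\le C\jb x$. So it suffices to show that, along subsequences, $P$ converges locally uniformly on $[-1/20,0]\times\R$ to a function of $t$ alone. If $\mu\to0$, then \eqref{eq:env} and \eqref{eq:m} give $P\to1$.

Otherwise let $\mu$ tend to a positive limit, still called $\mu$. By \eqref{eq:age}, $\tau/\tau_\circ$ converges on $(t_-,0]\times\R$ to a function of $t$ with slope in $[1,5]$ that vanishes at $t_-$. Move the time origin to $t_-$. By Lemma \ref{lem:grad}, applied at each base point, and by the equation, the averages $\int\varphi(\theta)n\,d\theta$ converge locally uniformly. Also $V$ converges weakly. The limit solves the same linear equation, with
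\[
\int n\,d\theta=1,\qquad|V|\le\frac1{2t},\qquad n\le\frac C{\sqrt t}\Big(1+\frac{|\theta-(1-\mu)|}{\sqrt t}\Big)^{-q}.
\]
The centre $1-\mu$ is independent of $x$ by \eqref{eq:m}, because $a\mu\to0$.

Let $\nu(t,\theta)$ now be the Neumann heat kernel of $\mu^2\partial_\theta^2$ started at $1-\mu$. Put $h=n/\nu$, $e=\nu(h\log h-h+1)\ge0$ and $H=\int e\,d\theta$. The bound on $n$ gives $\int(1+\theta)e\,d\theta\le C$. Moreover
\[
e_t\le\theta e_{xx}+\mu^2e_{\theta\theta}-\mu^2\nu h_\theta^2/h+Vn\log h ,
\]
as one justifies by mollifying in $x$. The law $\nu$ is the image of a Gaussian of variance $2\mu^2t$ under a $1$-Lipschitz map. So the logarithmic Sobolev inequality \cite{Gross} gives $H\le\mu^2t\int\nu h_\theta^2/h$.

Let $Y=\int H\operatorname{sech}(x/R)\,dx\le CR$. Splitting the term $\theta e_{xx}$ at $\theta=R^2$, we get
\[
\dot Y\le\Big(1-\frac1{2t}\Big)Y+\frac CR .
\]
Thus $Y(t)\le CR\sqrt{t_1/t}+C/R$ for $t_1<t$. Let $t_1\to0$ and then $R\to\infty$. We obtain $n=\nu$, which does not depend on $x$.
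\end{proof}

\section{Convergence to the wave: proof of Proposition \ref{prop:front}}\label{sec:front}

Take times $t_j\le T_j$ with $t_j\to\infty$ and $\bt_j(t_j)\to\infty$. Centre at $(t_j,X_j(t_j))$, and measure $x$ and $\theta$ in units of $\sqrt{\bt_j(t_j)}$ and $\bt_j(t_j)$. Proposition \ref{prop:loc} and Lemma \ref{lem:grad}, with $\tau_\circ=1$, make the trait averages of $n_j$ locally precompact. A subsequence converges to a \emph{microscopic limit} $n(t,x,ds)$, defined for $t\le0$. It is supported in $|s-1|\le\delta$ and satisfies
\[
n_t=sn_{xx}+g(\rho)n,\qquad|\rho-\Phi(x-X)|\le\delta,\qquad|\dot X-c_*|\le\delta .
\]
The convergence of $\rho_j$ is uniform in $x$, by (H2) and $\rho\le C/y$. The speeds converge locally uniformly, by \eqref{eq:Xdot}. Let $\pi_t$ be the probability measure on traits proportional to $\int n\,e^{c_*y}\Phi(y)\,dy$.

\begin{lem}\label{lem:price}
Every microscopic limit satisfies $\int_{-\infty}^0\operatorname{Var}(\pi_t)\,dt\le C$. If $\pi_t$ is the Dirac mass at $s$ for one $t$, then the limit carries only the trait $s$, $\rho=\Phi((x-X)/\sqrt s)$ and $\dot X=c_*\sqrt s$.
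\end{lem}

\begin{proof}[{\bf Proof}]
Disintegrate $n=n_s(t,x)\varpi(ds)$, where each $n_s$ is a positive solution with diffusivity $s$. If some $\pi_t$ is a Dirac mass, so is $\varpi$. Then $\rho$ is an ancient solution of the scalar equation that stays near the waves, so it is a wave. The normalization of $X$ gives $\int(\Phi((y-y_0)/\sqrt s)-\Phi(y))\zeta\,dy=0$ for its shift $y_0$. We choose $\zeta$ even, as we may, and then $y_0=0$. This proves the second claim.

Duhamel's formula with killing rate $\alpha/2$ gives $\rho\le Ce^{-c_*y}$. So $u_s=e^{c_*y/2}n_s$ satisfies $\int\|u_s(t)\|_{L^1}d\varpi\le C$. By parabolic smoothing the same holds for the $L^2$ norm, written $\|\cdot\|$. By Fatou's lemma, $\liminf_{t\to-\infty}\|u_s(t)\|<\infty$ for almost every $s$.

In the moving frame, $\partial_tu_s=(\mathcal L+B_s)u_s$, where
\begin{gather*}
\mathcal L=\partial_y^2+g(\Phi)-c_*^2/4,\qquad\mathcal D=\partial_y-c_*/2,\\
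B_s=(s-1)\mathcal D^2+(\dot X-c_*)\mathcal D+g(\rho)-g(\Phi).
\end{gather*}
The operator $\mathcal L$ has the normalized ground state $\phi\propto e^{c_*y/2}\Phi$, with eigenvalue $0$. Its essential spectrum lies below $-c_*^2/4$, so $(\mathcal Lv,v)\le-c\|v\|_{H^1}^2$ for $v\perp\phi$. Also $\|B_s\|_{H^1\to H^{-1}}+\|B_s^*\phi\|\le C\delta$. First-order perturbation of the eigenvalue gives $(\mathcal D^2\phi,\phi)=F'(1)=\kappa$.

Write $u_s=A_s(\phi+v_s)$, with $A_s>0$ and $v_s\perp\phi$. Let $\Pi$ be the projection on $\phi^\perp$. Then
\[
\frac{\dot A_s}{A_s}=b_s:=(B_s(\phi+v_s),\phi),\qquad\partial_tv_s=\mathcal Lv_s+\Pi B_s(\phi+v_s)-b_sv_s .
\]
By the energy estimate, the set $\{\|v_s\|\le1\}$ is forward invariant, and outside it $\|A_sv_s\|$ decays exponentially. In view of the bound as $t\to-\infty$, we have $\|v_s\|\le1$ at all times. The same estimate then gives $\|v_s\|^2+\int_{t-1}^t\|v_s\|_{H^1}^2\le C\delta^2$. For $h=v_s-v_{s'}$ it gives
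\[
\frac d{dt}\|h\|^2\le-c\|h\|^2+C|s-s'|^2\big(1+\|v_{s'}\|_{H^1}^2\big),
\]
so $\|h\|\le C|s-s'|$. Therefore $b_s-b_{s'}=(s-s')(\kappa+O(\delta))$. Since $\pi_t\propto A_s\varpi$,
\[
\frac d{dt}\int s\,d\pi_t=\frac12\iint(s-s')(b_s-b_{s'})\,d\pi_t\,d\pi_t=(\kappa+O(\delta))\operatorname{Var}(\pi_t).
\]
The mean is bounded and $\delta\ll|\kappa|$, so the variance is integrable.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:front}}]
We may pass to subsequences, and we use the notation of Section \ref{sec:LD}. Define $\pi_t$ for $n_j$ by the same formula. Let $I_j(t)$ be its mean and $\bt_j^2\sigma_j(t)$ its variance.

The average of $\sigma_j$ over a compact macroscopic interval, away from the initial time, tends to $0$. Otherwise there would be intervals of any fixed length on which the average exceeds a fixed positive number, contradicting Lemma \ref{lem:price}. If $\sigma_j(t_j)\to0$, the microscopic limit around $t_j$ is a wave with a single trait. Hence the sequence is monomorphic, and at almost every time the resident is supported in $\cS(t)$.

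By \eqref{eq:env}, $\cS(t)$ is nonempty and contained in $[(1-\delta)J,(1+\delta)J]$. If the initial time is $0$ and $J(0)>0$, then $\cS(0)=\{J(0)\}$ by \eqref{eq:gauss}. We show that
\begin{equation}\label{eq:final}
\cS(t_\infty)=\{J(t_\infty)\}.
\end{equation}
We may assume that the macroscopic interval is not a single point.

\medskip\noindent\emph{The case $\alpha<1/4$.}
Let $\omega\le1+2\delta$ be the least number such that $\cS(t)\subset[J(t)/\omega,\omega J(t)]$ for all $t>0$. Lemma \ref{lem:rigid} applies. A maximizer $\gamma$ of $\cA^+_{0,t}$ has $\cA^+_{0,t}(\gamma)=\cA_{0,t}(\gamma)\le0$, by Lemma \ref{lem:LD}(ii). When $J(0)=0$, we apply that lemma after joining a point of $\cS(t_1)$ linearly to $\gamma(2t_1)$. This costs $O(t_1)$, and we let $t_1\to0$.

By Lemma \ref{lem:LD}(i), each $\theta\in\cS(t)$ is the endpoint of a path with $\cA^+_{0,t}\ge0$. That path is therefore a maximizer, and $J(t)/\omega'\le\theta\le\omega'J(t)$. Hence $\omega\le\omega'$, which forces $\omega=1$.

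\medskip\noindent\emph{The case $\alpha>1/4$.}
Now $\cS(t)\subset[1,1+\delta]$. Since $\kappa<0$, we have $F(\gamma/I)\ge c(I-1)-C(\gamma-1)$ in this range. Given $\theta\in\cS(t_1)$, apply Lemma \ref{lem:LD}(ii) to the path that descends to $1$ at unit speed and stays there. This gives
\[
\int_{t_1}^{t_\infty}\M(I-1)\,dt\le C(\theta-1).
\]
If the interval is bounded, take $t_1=0$ and $\theta=1$. If it is unbounded, the integral over $(-\infty,t_\infty]$ is finite. We can then choose $t_1\to-\infty$ and $\theta\in\cS(t_1)$ with $\theta\to1$. In both cases $I=1$ almost everywhere.

Let $\theta\in\cS(t_\infty)$ and suppose that $\theta>1$. Lemma \ref{lem:LD}(i) gives a path ending at $\theta$ with $\cA^+_{t_1,t_\infty}\ge0$. For $t_1$ close to $t_\infty$ this path stays near $\theta$. But $F^+<0$ there when $\beta$ is small, a contradiction.

\medskip
This proves \eqref{eq:final}. So the microscopic limit at $t_j=T_j$ carries only the trait $1$. By Lemma \ref{lem:price} it is the wave $\Phi$, moving at speed $c_*$.
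\end{proof}

\end{document}
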